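# The Number of Shells in the Least Favorable Prior for a Bounded Normal Mean Vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least favorable prior for estimating a Gaussian mean in the ball of radius $R$ in $\mathbb R^n$ is supported on finitely many concentric spheres. The best known lower bound on their number $K_n(R)$ is linear in $R$. We prove that $K_n(R)\sim\frac{3}{8\pi}(\frac{3\pi}{2})^{1/3}R^{4/3}$ for every fixed $n\ge2$, and we determine the spacings and probabilities of the spheres. We also allow the dimension to grow. The same law holds for $n=o(R^{2/3})$. When $n$ has order $R^{2/3}$, the constant is replaced by the integral of the solution of an Abel equation. When $R^{2/3}\ll n\ll R$, the exponent changes: asymptotically $\sqrt{1-s^2}\,R^2/(2n)$ spheres have radius at least $sR$. Finally, when $n\to\infty$ at a fixed signal-to-noise ratio $R^2/n$, an explicit recursion gives the exact number of spheres and their limiting radii, except at its thresholds. The main tool is an oscillation theorem for Stein's unbiased risk estimate.

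## I. Introduction

Suppose that $\boldsymbol\theta$ is to be estimated under squared-error loss from
$$\mathbf Y=\boldsymbol\theta+\mathbf Z,\qquad \mathbf Z\sim\mathcal N(0,\mathbf I_n),\qquad \|\boldsymbol\theta\|\le R,\qquad n\ge2. \tag{1}$$
The minimax estimator is the posterior mean under a unique least favorable prior. This prior is rotationally invariant and is carried by finitely many spheres, called *shells* [2], [3]. Let $K_n(R)$ be their number. Barletta and Dytso [1] proved a lower bound of order $R$. They asked for the true growth rate, and for the locations and probabilities of the shells.

We answer these questions. For every fixed $n$,
$$K_n(R)\sim\frac{3}{8\pi}\Big(\frac{3\pi}{2}\Big)^{1/3}R^{4/3}=0.2001\ldots\,R^{4/3},\qquad R\to\infty. \tag{2}$$
This is one case of a law that is uniform in the dimension. At radius $\rho=R-x$, consecutive shells are about $2\pi/k$ apart, where
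$$k\Big(\frac{\mathrm d k^2}{\mathrm dx}+b\Big)=\pi,\qquad b=n\sqrt{\rho^{-2}-R^{-2}}. \tag{3}$$
In low dimension the derivative dominates, and (3) gives (2). In high dimension the drift $b$ dominates, and the count is quadratic in $R$. The table summarizes the results; the functions $\Psi$ and $N$ are defined in (15) and (21).

| Regime | Result |
|---|---|
| $n=o(R^{2/3})$ | $K_n(R)\sim0.2001\ldots R^{4/3}$ |
| $n/R^{2/3}\to\tau\in(0,\infty)$ | $K_n(R)\sim\Psi(\tau)R^{4/3}$ |
| $R^{2/3}\ll n\ll R$ | $(1+o(1))\sqrt{1-s^2}\,R^2/(2n)$ shells have radius at least $sR$ |
| $n\to\infty$, $R^2/n\to S$ not a threshold | $K_n(R)=N(S)$ eventually, and $N(S)\sim S$ for large $S$ |

### A. Literature Review

Casella and Strawderman [4] solved the scalar problem for small $R$, and Bickel [5] found the weak limit of the rescaled prior for large $R$. For the ball, Berry [2] and Marchand and Perron [6] studied the range in which one shell suffices, and [6] determines this range as $n\to\infty$. To our knowledge, [1] contains the only earlier bound on the growth of $K_n(R)$.

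More is known about the capacity-achieving input of the scalar Gaussian channel with peak amplitude $A$. An $O(A^2)$ bound on its support size was obtained in [7] by counting complex zeros, a device that we also use. Abbott and Machta [8] predicted the exponent $4/3$, and a lower bound of that order was proved in [9]. Fan, Zou, Gao and Wang [10] and Li [11] then found the exact asymptotics, whose constant is twice that in (2).

Two ideas that we use appear in these works. Li [11] views the optimality condition as two successive heat flows with a phase shift of half a period. Weighted energy estimates are used in [9] and [10]. The proofs in [10], [11] compare the input with its translates or reflections, and they rely on the fact that the logarithm preserves the sign of a difference. Neither property is available here, because the radial problem has no translation symmetry and its nonlinearity contains second derivatives.

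### B. Contributions

1. Section II collects the optimality conditions and estimates on radial heat kernels, Bessel densities and equation (3).
2. Section III proves a no-crossing principle for the risk estimate (Lemma 4) and an energy inequality (Lemma 5). Together they yield a local form of (3) (Proposition 1).
3. Section IV counts the shells:
   - Section IV-A treats $R/n\to\infty$ (Theorem 1).
   - Section IV-B treats $n\to\infty$ at a fixed signal-to-noise ratio (Theorem 2). It can be read independently.
4. Section V states what remains open.

### C. Notation

We put $m=(n-1)/2$ and $\nu=n/2-1$. Radial functions are written as functions of the radius $\rho$, and $x=R-\rho$ is the *depth*. The heat semigroup on $\mathbb R^n$ is $\mathsf P_t=e^{t\Delta/2}$, and $\phi_t(z)=(2\pi t)^{-1/2}e^{-z^2/2t}$. The positive zeros of the Bessel function $J_\nu$ are $j_{\nu,l}$. For holomorphic $F$ we write $F^*(z)=\overline{F(\bar z)}$. A statement holds *in the bulk* if it holds uniformly for $\rho/R$ in compact subsets of $(0,1)$.

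## II. Preliminary Results

Except in Section IV-B, we work along a sequence with $R/n\to\infty$ and pass to subsequences freely. We fix $\delta\in(0,1)$ and put
$$\tau=n/R^{2/3},\qquad k_*=\min\{R^{1/3},R/n\},\qquad \rho_c=\delta\max\{n,R^{2/3}\}.$$
Constants may depend on $\delta$. Since $\delta$ is arbitrary, estimates stated for $\rho\ge\rho_c$ also hold down to any fixed fraction of $\rho_c$.

### A. Optimality Conditions

Let $r_1>r_2>\cdots$ be the radii of the shells. Let $f_t$ be the image of the prior under $\mathsf P_t$, let $f=f_1$ and $\sigma=f'/f$, and let $J$ be the Fisher information of $f$. Define
$$Q=2\sigma'+\frac{4m}{\rho}\sigma+\sigma^2+J,\qquad q_t=\mathsf P_{t-1}Q\quad(1\le t\le2),\qquad U=-q_2. \tag{4}$$
By Stein's formula [12], the posterior mean has risk $n-J-U(r)$ at radius $r$. It is minimax and has Bayes risk $n-J$, so
$$U\ge0\ \text{ on }[0,R],\qquad U(r_j)=0. \tag{5}$$

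The length $\rho+\sigma(\rho)$ of the posterior mean is nondecreasing and lies in $[0,R]$. Moreover, $\sigma^2-2n\le Q\le C(R+\rho)^2$. For any radial function or measure $H$,
$$|\mathsf P_tH(\rho+iy)|\le e^{y^2/2t}\,\mathsf P_t|H|(\rho). \tag{6}$$
The Cramér–Rao inequality and [1, Sec. IV-C] give $n^2/(R^2+n)\le J<4j_{\nu,1}^2/R^2$. Since $j_{\nu,1}=n/2+O(n^{1/3})$,
$$J=\big(n^2+O(n^{4/3})\big)/R^2. \tag{7}$$

### B. Radial Heat Kernels

If $H_t$ is a radial solution of the heat equation, then $\hat H=\rho^mH$ solves $\partial_t\hat H=\frac12\hat H''-V\hat H$ with $V=m(m-1)/(2\rho^2)$. Hence
$$\hat H_s(\rho)=\int\phi_{s-t}(\rho-r)\,a_{s-t}(\rho,r)\,\hat H_t(r)\,\mathrm dr. \tag{8}$$

We use (8) in both time directions.

- For $s>t$, the integral is over $(0,\infty)$ and $a_t=\sqrt{2\pi z}\,e^{-z}I_\nu(z)$ with $z=\rho r/t$. We use Hankel's expansion with its error bounds [13, Ch. 7]. If $|z|\to\infty$ and $m^2/|z|$ is bounded, this factor is bounded for $\operatorname{Re}z\ge0$, and it equals $e^{-m(m-1)/2z}+o(1)$ for $|\arg z|\le\pi/4$.
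- For $s<t$, the integral is over a vertical line. On such a line the time-reversed equation is parabolic, and (8) is the Feynman–Kac formula. Here $a_{-t}=\mathbb E\exp\int_0^tV$, taken along a Brownian bridge from $\rho$ to $r$ that fluctuates in the imaginary direction. This factor is bounded when both real parts exceed $\rho_c$. The formula applies to $f_t$, by (6). It also defines a solution on $\rho>0$ for any holomorphic datum of exponential growth on vertical lines.

In both cases $a_t$ is holomorphic, and
$$a_t(\rho,r)=e^{-tV(\rho_0)}+o(1)\qquad\text{if }\ \rho,r=(1+o(1))\rho_0,\quad\rho_0\ge\rho_c. \tag{9}$$

**Lemma 1** (Local limits). *For $\rho\ge\rho_c$, we have $Q\ge\sigma^2/2-C$ and $|\sigma|+|\sigma'|^{1/2}\le C(1+(\rho-R)_+)$. Center the radius at $\rho_0\in[\rho_c,R]$ and normalize $f(\rho_0)=1$. Along a subsequence, $m/\rho_0\to\beta$, and $f,Q,U$ converge smoothly on compact sets to functions on $\mathbb R$ with*
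$$f=\mathsf P\mu,\qquad Q=2\sigma'+4\beta\sigma+\sigma^2,\qquad U=-\mathsf PQ,\qquad U\mu=0.$$
*Here $\mu\ge0$ is a measure and $\mathsf PH=(\phi_1*H)(\cdot+\beta)$.*

*Proof.* The first bound follows from $\sigma'\ge-1$. Together with (5), it gives $\mathsf P_1\sigma^2(r)\le C$ for $\rho_c\le r\le R$. When $\|\boldsymbol\theta\|=r$, the variable $\|\mathbf Y\|-r$ is asymptotically normal with bounded mean. The monotonicity of $\rho+\sigma$ therefore bounds $\sigma(r)$, and also gives the bound beyond $R$. Cauchy's estimate and (6) bound the derivatives.

Given $\mathbf Y=\rho\mathbf e_1$, the posterior mean of $e^{s(\theta_1-\rho)}$ is $e^{s^2/2}f(\rho+s)/f(\rho)$. Thus the shells of radius below $\rho/2$ have posterior probability at most $e^{-c\rho^2}$. By (8), the remaining part of the prior has local density averages at most $Cf$. Dominated convergence in (8) gives the limit. ∎

### C. The Bessel Density

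The regular radial solution of $4\Delta u+Ju=0$ is $u=\prod_l(1-\rho^2/\rho_l^2)$, where $\rho_l=2j_{\nu,l}/\sqrt J>R$. Put $w=u^2$ and $g=-u'/u$. The heat solution with $w_1=w$ is $w_t(\mathbf x)=\mathbb E\,w(\mathbf x+i\sqrt{1-t}\,\mathbf Z)$. We measure the deviation of $f$ from $w$ by
$$v=\Big(\log\frac fw\Big)',\qquad \mathcal E=v^2+U,\qquad \ell(x)=-\log\mathcal E(R-x). \tag{10}$$
With $B=(\log\rho^{2m}w)'=2m/\rho-2g$, definition (4) becomes
$$Q=2v'+2Bv+v^2. \tag{11}$$
A sequence of pairs $(\rho_0,k)$ is called *admissible* if
$$\rho_0\ge\rho_c,\qquad k\to\infty,\qquad k\le\min\{2R^{1/3},(R-\rho_0)^{2/3}\},\qquad k^2n/\rho_0^2\to0. \tag{12}$$

**Lemma 2.**

1. *If $R-\rho\to\infty$, then $g\to0$ and $w_t/w\to1$ uniformly in $t\in[0,1]$.*
2. *For admissible pairs, $k(B-b)\to0$ and $k^2b'\to0$ at $\rho_0$. For complex $z=O(k)$,*
$$w_t(\rho_0+z)=(1+o(1))\,w(\rho_0)\,e^{-2g(\rho_0)z}.$$
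3. *In the bulk, $\ell\to\infty$.*

*Proof.* The product formula shows that $g/\rho$ and $g'$ increase and that $|g''|\le2g'/x$. The solution of $g'=J/4+g^2-2mg/\rho$ does not blow up before $R$, so $g\le2m/\rho+1/x$. It follows that $(n+\rho)g/\rho\le C(n/R+1/x)$. Adding a complex number $\zeta$ to $\rho^2$ changes $w$ by a relative amount of at most $e^{|\zeta|g/\rho}-1$. In the formula for $w_t$ we have $|\zeta|\le2\rho|Z_1|+\|\mathbf Z\|^2$. This proves 1), also at the complex points in 2).

The Riccati equation gives
$$B^2=4g'+4m^2/\rho^2-J,\qquad Bg'=2mg/\rho^2-g''. \tag{13}$$
By (7), $k^2(B^2-b^2-4g')\to0$. We claim that $k^2g'\to0$; by monotonicity we may assume $\rho\ge R/2$. If $k^2g'\ge c$, then $|B|\ge c/k\gg1/x$. The second identity then gives $k^{-3}\le Cng/R^2=o(1/R)$, contrary to (12).

The claim gives the expansion of $w_t$ and $k(|B|-b)\to0$. If $B(\rho_0)<0$, then $B$ vanishes at a smaller radius, so $4m^2/\rho_0^2<J$ by (13), and $kb\to0$. The bound $|b'|\le Cn(\rho^{-2}+R^{-3/2}x^{-1/2})$ completes 2).

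A local limit in the bulk has $\beta=0$ and $U\ge0$ on $\mathbb R$. By Jensen's inequality, $s=\mathsf P\sigma$ satisfies $2s'+s^2\le0$ on $\mathbb R$, so $s=0$. Then $\mathsf P\sigma^2\le0$, and hence $\sigma=U=0$. This proves 3). ∎

### D. The Frequency Profile

For $p\in[\pi,4]$, let $\lambda_p$ be the function of depth that solves
$$\lambda'=p/\sqrt\lambda-b,\qquad\lambda(0)=0. \tag{14}$$
Then $\sqrt{\lambda_\pi}=R^{1/3}\kappa_\tau(\rho/R)$, where $\kappa_\tau$ solves the Abel equation below. We also define $\Psi$ here:
$$-2\kappa_\tau^2\kappa_\tau'+\tau\sqrt{s^{-2}-1}\,\kappa_\tau=\pi,\qquad\kappa_\tau(1)=0,\qquad\Psi(\tau)=\frac1{2\pi}\int_0^1\kappa_\tau(s)\,\mathrm ds. \tag{15}$$

**Lemma 3.** *We have $\lambda_p\le(6x)^{2/3}$, and $\lambda_p\asymp k_*^2$ in the bulk. If $\tau\to\infty$, then $\sqrt{\lambda_p}\sim p/b$ in the bulk. The functions $\sqrt{\lambda_p}/k_*$ are uniformly integrable in $s=\rho/R$. Finally, $n\lambda_p/\rho^2\to0$ uniformly for $\rho\ge\rho_c$.*

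*Proof.* Write (14) as $(\lambda^{3/2})'=\frac32(p-b\sqrt\lambda)$. The right side decreases in $\lambda$, which gives uniqueness and continuous dependence on $(p,\tau)$. Dropping $b$ gives the first bound. Since $b$ increases with depth, $\sqrt\lambda$ rises until it meets $p/b$, and then falls while staying above $p/b$. For $\tau>0$ it tends to zero at the origin, because $\int b=\infty$.

Integration gives $\int_0^xb\sqrt\lambda\le px$. Since $b\ge nx^{1/2}R^{-3/2}$, a dyadic sum yields $\int_0^{\varepsilon R}\sqrt\lambda\le C\sqrt\varepsilon R^2/n$. The function $y=n\sqrt\lambda/R$ solves $-\frac23\tau^{-3}(y^3)'=p-y\sqrt{s^{-2}-1}$, so it converges to the zero of the right side as $\tau\to\infty$. These facts give the bulk estimates and the uniform integrability.

The last quantity is $O(nR^{-4/3})$ for $\rho\ge\varepsilon R$. For smaller $\rho$ it is at most $\delta^{-2}\lambda_pR^{-2/3}\min\{\tau,1/\tau\}$. This tends to zero if $\tau\to0$ or $\tau\to\infty$, and otherwise it is small with $\varepsilon$. ∎

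## III. The Local Structure of the Least Favorable Prior

### A. A No-Crossing Principle

We use Sturm's theorem for linear parabolic equations in one space variable (see [14]). If a solution does not vanish on two continuous curves, its number of sign changes between them cannot increase. For analytic coefficients, a zero of order $l$ arises from $l$ simple zeros at slightly earlier times. The first statement rests only on the maximum principle, so for radial solutions of the heat equation the origin may replace the inner curve.

Sturm's theorem controls $q_t$ on $[1,2]$, but $Q$ depends nonlinearly on $f$. The next proof extends $Q$ backward to time $0$ as a solution of another linear equation.

**Lemma 4.** *Let $\Gamma:[0,2]\to[\rho_c,R)$ be continuous, with depth tending to infinity and $\Gamma(0)=r_j$. Suppose that $\Gamma(t)$ is a nondegenerate local maximum of $f_t/w_t$ for $0<t\le1$, and that $q_t(\Gamma(t))<0$ for $1\le t\le2$. Then, for large $R$, at most $j$ shells have radius greater than $\Gamma(2)$.*

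*Proof.* Let $u_1,u_2$ span the radial solutions of $4\Delta u+Ju=0$ on $\rho>0$. Apply (8) backward from time $1$ to the functions $\sum c_{il}u_iu_l$, with $(c_{il})$ real and symmetric. This gives a three-dimensional space $\mathcal W$ of heat solutions. The quadratic form $\det(c_{il})$ on $\mathcal W$ has signature $(+,-,-)$ and vanishes at $w_t$.

Center at any sequence of radii $\rho\ge\rho_c$, and normalize $u_1,u_2$ by their Cauchy data there, with Wronskian one. The resulting basis of $\mathcal W$ converges smoothly to the corresponding basis for the generator $\frac12\partial^2+\beta\partial$. The limit space is spanned by
$$1,\qquad e^{-2\beta\xi},\qquad e^{-4\beta\xi-4\beta^2(1-t)},$$
or by $1,\xi,\xi^2-(1-t)$ if $\beta=0$. In this space the jet $(H,H',H'')$ at $(t,0)$ determines $H$. The element with jet $(0,0,2)$ has determinant $(e^{4\beta^2(1-t)}-1)/4\beta^2\ge1-t$.

Consequently, for large $R$, jets also determine the elements of $\mathcal W$. Let $\mathcal D(\varkappa)$ be the determinant of the element with jet $(1,\varsigma,\varkappa)$ at $(t,\rho)$. At $t=1$,
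$$4\mathcal D=2\varkappa+4m\varsigma/\rho-\varsigma^2+J.$$
For $t<1$ the coefficients change by $O(1-t)$. Because the convergence above is $C^1$ in $t$, the coefficient of $\varkappa^2$ is at least $(1-t)/8$. By the signature, $\mathcal D$ has two distinct real roots. The larger root $\Lambda(t,\rho,\varsigma)$ is smooth up to $t=1$. It satisfies $\Lambda\le\frac34\varsigma^2+C$, and $|\Lambda|\le C(1+|\varsigma|)$ and $|\partial_\varsigma\Lambda|\le C$ for $t\le\frac12$.

For a positive heat solution $H$, put $\varsigma=H'/H$ and $\Xi=H''/H-\Lambda(t,\rho,\varsigma)$. We have
$$\partial_t\varsigma=\tfrac12\varsigma''+(\varsigma+m/\rho)\varsigma'-m\varsigma/\rho^2.$$
In the expression $\partial_t\Xi-\frac12\Xi''-(\varsigma+m/\rho)\Xi'$, the terms containing $\varsigma''$ and $\varsigma'''$ therefore cancel. What remains is a smooth function of $(t,\rho,\varsigma,\varsigma')$. It vanishes when $\Xi=0$: such a jet belongs to an element of $\mathcal W$ with determinant zero, for which $\Xi$ vanishes identically nearby. The expression is thus a smooth multiple of $\Xi$, and $\Xi$ solves a linear parabolic equation.

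Take $H=f_t$. Then $\Xi=Q/2$ at $t=1$, and we continue it as $q_t/2$. By continuity from $t=1$, the jets of $w_t$ lie on the larger root. Hence $\Xi<0$ on $\Gamma$. For large $\rho$ we have $\Xi>0$ at all times, since $\varsigma'\ge-1/t$ and $\varsigma\le(R-\rho)/t$.

Now fix $n,R$ and let $t\downarrow0$. At distance at least $2\sqrt t$ from all shells, $\Xi>0$. Near a shell $r$, we have $t\,\Xi(r+\sqrt t\,\xi)\to\xi^2-1$ in $C^1$. So $\Xi$ starts with $2j-1$ sign changes beyond $\Gamma$. If $j+1$ shells lay beyond $\Gamma(2)$, then (5) would give zeros of total order at least $2j+1$. This contradicts Sturm's theorem. ∎

### B. An Energy Inequality

**Lemma 5.** *Let $\chi\ge0$ be a smooth radial function supported at sufficiently large depth. For every $c>0$, with integrals over $\mathbb R^n$,*
$$\int\chi(f+cw)v^2+2\int\chi'(f-cw)v\le-\int_0^1\!\!\int(f_t-cw_t)\Big(\chi'q'_{2-t}+\tfrac12q_{2-t}\Delta\chi\Big)\mathrm dt. \tag{16}$$

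*Proof.* Let $D(t)=\int\chi(f_t-cw_t)q_{2-t}$. The right side of (16) is $D(0)-D(1)$. By (5) and Lemma 2, $D(0)=c\int\chi w_0U\ge0$. With $\eta=\sqrt{f/cw}$, we have $Q=4\operatorname{div}(w\nabla\eta)/(w\eta)$. Integration by parts shows that $-D(1)$ is the left side. ∎

### C. The Local Frequency Law

The next result says that $k=\sqrt\ell$ obeys (3) wherever a line approximately touches the graph of $\ell$ from below.

**Proposition 1.** *Let $k^2=\ell(x_0)$, let $(R-x_0,k)$ be admissible, and let $|\alpha|\le k^{2/3}$. Suppose that, for some $\iota\in\{0,1\}$,*
$$\ell(x_0+kX)\ge k^2+\alpha kX-2-\iota|X|-o(1)X^4,\qquad|X|\le\log^2k. \tag{17}$$
*Then the following hold, with $b$ evaluated at $x_0$.*

1. *If $\iota=0$, then $\limsup k(\alpha+b)\le\pi$.*
2. *If $\iota=0$ and $k\alpha$ and $kb$ are bounded, then $k(\alpha+b)\to\pi$.*
3. *Suppose that $k\alpha$ and $kb$ are bounded and $k(\alpha+b)\to\pi$. Then the shells divide the depths $x_0+O(k)$ into gaps of length $(2\pi+o(1))/k$. A shell $r$ in this range has probability $(2\pi+o(1))k^{-1}|\mathbb S^{n-1}|r^{n-1}f(r)$. This range also contains a continuous curve on which $q_t<0$ for $1\le t\le2$.*

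*Proof.* See Appendix A. ∎

## IV. The Number of Shells

### A. Large Radius

**Theorem 1.** *Let $n\ge2$ and $R$ vary so that $R/n\to\infty$, and put $\tau=n/R^{2/3}$.*

1. *In the bulk, the gaps adjacent to a shell of radius $r$ have length*
$$(1+o(1))\,\frac{2\pi}{R^{1/3}\kappa_\tau(r/R)}.$$
*The probability of the shell is asymptotic to this length times the density of $\|\mathbf Y\|$ at $r$.*
2. *For fixed $s\in(0,1)$, the number of shells of radius at least $sR$ is asymptotic to $\frac{R^{4/3}}{2\pi}\int_s^1\kappa_\tau$.*
3. *The total number satisfies*
$$(1-o(1))\,\Psi(\tau)R^{4/3}\le K_n(R)\le(1+o(1))\,\Psi(\tau)R^{4/3}+o(n^2). \tag{18}$$
*In particular, $K_n(R)\sim\Psi(\tau)R^{4/3}$ whenever $n=O(R^{2/3})$.*

To apply Proposition 1, we need points that satisfy (17). The first lemma below excludes an abrupt rise of $\ell$. The second bounds $\ell$ from above along a chain of points.

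**Lemma 6.** *For every $\ell_0$ there is $D$ such that the following holds for large $R$. If $1\le x\le R-\rho_c$ and $\ell(x)\le\ell_0$, then some $x'\in[x+1,x+D]$ satisfies $\ell(x')\le x'-x$, and the line of slope one through $(x',\ell(x'))$ lies below $\ell$ on $[x,x']$.*

*Proof.* See Appendix B. ∎

**Lemma 7.** *Fix $p\in(\pi,4]$. There are depths $x_1<x_2<\cdots$, running from a large constant depth to just beyond $R-\rho_c$, and numbers $k_j\ge2$ such that, with $X_j=(x_{j+1}-x_j)/k_j$,*
$$\ell(x_j)\le k_j^2\le\lambda_p(x_j)+C,\qquad X_j\le C\log^2k_j,\qquad\sum_jk_j^2X_j^4\le CRk_*. \tag{19}$$

*Proof.* By Lemma 3 and part 1) of Proposition 1, there is $\eta\in(0,1)$ with the following property for large $R$. Inequality (17), with $\iota=0$ and $\eta$ in place of $o(1)$, fails at every $x_0\le R-\rho_c$ for which
$$\eta^{-1}\le k^2\le\lambda_p(x_0)+\log R,\quad k\le x_0^{2/3},\quad|\alpha|\le k^{2/3},\quad k(\alpha+b)\ge p. \tag{20}$$

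Take $\ell_0$ large and $D$ from Lemma 6. Let $\bar b$ bound $b$ on $\rho\ge\rho_c/2$. Choose a smooth nonincreasing function $\omega$ that equals $1+\bar b$ on $(-\infty,D]$ and vanishes beyond some $D'$. Since $\int\mathrm d\lambda/\lambda=\infty$, we can make $\lambda|\omega'(\lambda)|$ as small as we wish. Call the solutions of
$$\lambda'=p/\sqrt{\max\{\lambda,1\}}+\omega(\lambda)-b$$
*leaves*. The distance between two leaves is nonincreasing, and no leaf crosses $\lambda_p+D'$ upward. Near a point as in (20) with $k^2\ge\ell_0$, the leaf through that point satisfies $k^2|\lambda''|\le\eta/2$.

In the local limit at the boundary, $f$ has a Gaussian tail, so $v\not\equiv0$. We may therefore start at a large constant depth with $\ell(x_1)\le\ell_0$. Whenever $\ell(x_j)\le\ell_0$, take $x_{j+1}$ from Lemma 6.

At the other points we maintain two properties, where $x_i$ is the last chain point with $\ell(x_i)\le\ell_0$:

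- The leaf through $(x_j,\ell(x_j))$ lies below $\ell$ on $[x_i,x_j]$.
- We have $\ell(x_j)\le\min\{(5+\bar b)(x_j-x_i),\ \lambda_p(x_j)+D'\}$.

Both hold after a step of Lemma 6, because leaves have slope at least one below height $D$. They imply (20), with $\alpha$ the slope of the leaf, and they imply (17) for $X\le0$. So (17) fails at some $X\in(0,\log^2k]$, where $\ell$ lies at least $1+\eta X^4/2$ below the leaf. Let $x_{j+1}\in(x_j,x_j+kX]$ be a point at which the graph of $\ell$ meets the lowest possible leaf. Both properties persist. Each such step descends by at least one relative to the leaf, and $\ell\ge-C$, so the chain passes $R-\rho_c$ after finitely many steps.

Put $k_j^2=\max\{\ell(x_j),\ell_0\}$. Steps with bounded $k_j$ have bounded length, so in all cases
$$k_{j+1}^2\le k_j^2+CX_j-\eta X_j^4/2.$$
Squaring and summing gives $\sum k_j^2X_j^4\le C+C\sum k_j(x_{j+1}-x_j)$. By Lemma 3, this is $O(Rk_*)$. ∎

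*Proof of Theorem 1.* Write $\lambda=\lambda_\pi$. In the bulk, (14) gives $\lambda'=O(1/k_*)$ and $\lambda''=o(k_*^{-2})$.

*Step 1: $\ell\ge\lambda-o(k_*^2)$ in the bulk.* Suppose that $\ell-\lambda\le-\eta k_*^2$ at a bulk point. Minimize $\ell-\lambda+\Omega$ over $[\varepsilon R,(1-\varepsilon)R]$. Here $\Omega=k_*^2\Omega_0(x/R)\ge0$ is smooth, vanishes near that point, and exceeds $\lambda$ near the inner end.

If $\tau$ is bounded, take $\Omega$ nondecreasing and $\varepsilon$ so small that $\lambda<\eta k_*^2$ near the outer end. If $\tau\to\infty$, let $\Omega$ exceed $\lambda$ near both ends, and note that $k_*\Omega'\to0$. In both cases the minimizer stays away from the ends, and $k^2=\ell\to\infty$ there by Lemma 2. Part 2) of Proposition 1 gives $k(\pi/\sqrt\lambda-\Omega')\to\pi$. This contradicts $k^2\le\lambda-\eta k_*^2$.

*Step 2: gaps and probabilities.* Let $\bar x$ be a bulk point, and let $x_0$ minimize
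$$\ell(x)-\lambda(x)+|x-\bar x|/\sqrt{\lambda(\bar x)}$$
over a larger bulk interval. Lemma 7, with $p\downarrow\pi$, shows that the minimum is at most $o(k_*^2)$. By Step 1, $|x_0-\bar x|=o(k_*^3)$ and $k^2=\ell(x_0)\sim\lambda(\bar x)$.

If $|x_0-\bar x|/k\to\infty$, then (17) holds with $\iota=0$ and $k(\alpha+b)\to\pi\pm1$. This contradicts part 2). Hence $x_0=\bar x+O(k)$. Now (17) holds with $\iota=1$ and $\alpha=\lambda'(x_0)$, and part 3) proves the first statement of the theorem. Summing over gaps gives the number of shells in any bulk interval. By Lemma 3, this also gives the lower bounds in the other two statements.

*Step 3: reduction to zeros of $Q$.* It remains to bound the numbers of shells with $\rho\le\varepsilon R$ and with $x\le\varepsilon R$. Step 2 provides curves near these two radii on which $q_t<0$. Each shell in $(0,R)$ produces two sign changes of $q_t$ just before $t=2$. By Sturm's theorem, it suffices to count the zeros of $Q$ in the two zones. By Lemma 1, there are none beyond $R+C$.

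*Step 4: a lower bound on $|Q|$.* Take the chain of Lemma 7 with $p=4$. We claim that $|Q|\ge e^{-Ck_j^2}$ somewhere within distance $Ck_j$ of $x_j$.

Otherwise, (8) gives $|q_t|+\sqrt{t-1}\,|q_t'|\le e^{-Mk_j^2}$ within distance one of $x_j$, where $M$ grows with $C$. Then $v^2\ge e^{-k_j^2}/2$ at $x_j$. By (11), $v$ keeps its sign and order of magnitude within distance one. Apply (16) with $\chi$ decreasing from $1$ to $0$ on the unit interval just outside this radius. Choose $c$ so that the second term vanishes; then $c\asymp f/w$. We obtain $e^{-k_j^2}\le C'e^{-Mk_j^2}$ with $C'$ independent of $M$, a contradiction.

*Step 5: counting zeros.* The function $f^2Q$ is entire. By Step 4, (6), Lemma 1 and Jensen's formula, it has $O(L^2)$ zeros within distance $L$ of $x_j$, for $k_j\le L\le\rho_c/4$.

By (19), the chain steps with $X_j>M$ contain at most $CM^{-2}Rk_*$ zeros in total. Cover the other steps by intervals of length $M\sqrt{\lambda_4+C}$. In the two zones, they contain at most $CM\int\sqrt{\lambda_4+C}$ zeros, with the integral taken over the zones. Let $\varepsilon\to0$ and then $M\to\infty$. By Lemma 3, the total is $o(Rk_*)$. This proves the second statement.

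Finally, apply Jensen's formula on a disc of radius $4\rho_c$ near the end of the chain. Since $\sigma\ge-\rho$ everywhere and $|\sigma|\le C$ beyond $\rho_c/2$, there are at most $C_0\rho_c^2$ zeros in $[0,\rho_c]$ for large $R$. Here $C_0$ does not depend on $\delta$. Letting $\delta\to0$ proves (18). ∎

**Corollary 1.** *If $n=o(R^{2/3})$, then (2) holds. If $R^{2/3}\ll n\ll R$, then $(1+o(1))\sqrt{1-s^2}\,R^2/(2n)$ shells have radius at least $sR$. For fixed $n$, a bulk shell of radius $r$ has probability*
$$(1+o(1))\,\frac{2\pi\,|\mathbb S^{n-1}|\,r^{n-1}p_R(r)}{\big(3\pi(R-r)/2\big)^{1/3}},$$
*where $p_R$ is the normalized square of the first Dirichlet eigenfunction of the ball.*

*Proof.* We have $\kappa_0(s)=(3\pi(1-s)/2)^{1/3}$, and $\tau\kappa_\tau(s)\to\pi s/\sqrt{1-s^2}$ as $\tau\to\infty$. This gives the first two claims. For fixed $n$, the Fisher information of $\mathbf Y/R$ is at most $4j_{\nu,1}^2$, and its limit laws are supported on the unit ball. The square root of its density therefore converges weakly in $H^1$ to the first eigenfunction. For radial functions, this convergence is locally uniform away from the origin. ∎

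### B. Large Dimension

Fix $S>0$ and put $T=1+S$. Let $d_1=0$, and let $d_{j+1}$ be the unique positive root $d$ of the equation below. Define $a_j$ and $N(S)$ from these roots:
$$Td^2-2d+\frac{d}{T(1+d)}=Td_j^2,\qquad a_j=S-Td_j^2,\qquad N(S)=|\{j:a_j>0\}|. \tag{21}$$
The root is unique and simple because the left side is strictly convex and vanishes at zero with negative slope. The recursion gives
$$T(d_{j+1}-d_j)=\big(2+O(1/T)\big)\frac{d_{j+1}}{d_j+d_{j+1}},$$
so $N(S)=S+O(\log S)$ for large $S$. We call $S$ a *threshold* if some $a_j$ vanishes.

**Theorem 2.** *Let $n\to\infty$ and $R^2/n\to S$, where $S>0$ is not a threshold. Then $K_n(R)=N(S)$ for all large $n$, and $r_j^2/n\to a_j$ for $j\le N(S)$.*

The first threshold solves $S^3=S+1$, so $\sqrt S\approx1.151$. This is the one-shell limit studied in [6].

*Proof.* We index shells by $a=r^2/n$ and observations by $\zeta=\|\mathbf y\|^2/n$, with conditional density $p_a(\zeta)$. For a single shell, the posterior mean is $\gamma_a(\zeta)\mathbf y$, where
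$$\gamma_a(\zeta)=aG_n(a\zeta),\qquad G_n(u)=\frac{I_{\nu+1}(n\sqrt u)}{\sqrt u\,I_\nu(n\sqrt u)}=\frac{2}{1+\sqrt{1+4u}}+O(1/n).$$
The estimate follows from [15]. The derivatives also converge, since $G_n$ is a Stieltjes function. In the limit, $\gamma_a^2\zeta+\gamma_a=a$. Direct differentiation gives
$$\partial_\zeta\log\frac{p_a}{p_{a'}}=\frac n2(\gamma_a-\gamma_{a'}),\qquad\partial_a\log p_a=\frac n2\big(\zeta G_n(a\zeta)-1\big). \tag{22}$$

Write the minimax estimator as $\gamma(\zeta)\mathbf y$. Its risk divided by $n$ is
$$\mathcal R(a)=M_n(a)+\mathbb E_a\big[\zeta(\gamma-\gamma_a)^2\big], \tag{23}$$
where the single-shell risk $M_n(a)$ converges smoothly to $a/(1+a)$. The maximum of $\mathcal R$ lies between $M_n(R^2/n)$ and the linear minimax risk, so it tends to $S/T$. Under $p_a$, the variable $\sqrt n(\zeta-1-a)$ is asymptotically normal.

*Step 1: the limiting support.* Along a subsequence, the rescaled supports converge to a compact set $\Sigma$. The posterior median of $a$ converges to a nondecreasing function $A(\zeta)$ with values in $\Sigma$. By (22), posterior odds between separated sets of shells change exponentially fast in $n\zeta$. So the posterior concentrates at $A(\zeta)$ at each continuity point.

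Put $d=\sqrt{(S-a)/T}$. By (23), the limit of $\gamma(1+a)$ lies between the two values $(a\pm d)/(1+a)$ for $0<a<S$. At $a\in\Sigma\setminus\{S\}$ the risk is maximal, so a one-sided limit attains one of these bounds. This means that either
$$A((1+a)+)=a^+:=\frac{(a+d)(1+a+d)}{1+a}\ge a+d,$$
or $A((1+a)-)=a'\le a-d$. In the second case $a'\in\Sigma$, and by monotonicity $a'$ also falls under the second case. This would give an infinite descent with nondecreasing steps, so the first case always holds.

Iterating $a\mapsto a^+$ inside $\Sigma$ must end at $S$. The equation $a^+=a_j$ is exactly (21), so $\Sigma$ is an initial segment $\{a_1,\ldots,a_l\}$. If $a_{l+1}>0$, then $a^+<a_l\le A(1+a)$ for $0<a<a_{l+1}$, which violates the upper bound on $\gamma$. Hence $l=N(S)$. It also follows that $A=S$ near $1+S$, and that $A$ jumps from $a_{j+1}$ to $a_j$ at $1+a_{j+1}$.

*Step 2: the outer cluster is one shell.* Let $a$ be its smallest element and put $\epsilon=R^2/n-a$. By (23),
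$$M_n(a+\epsilon)\le\mathcal R(a)\le M_n(a)+C\epsilon^2+e^{-cn}.$$
So $\epsilon$ is exponentially small. Near $S$, the risk is then $C^1$-close to that of the single shell $R$, whose derivative tends to $T^{-2}>0$ at $S$. There is therefore no interior maximum near $S$.

*Step 3: induction.* Suppose that cluster $j$ is one shell $\bar a$, and consider $a$ near $a_{j+1}$. Up to exponentially small errors, only clusters $j$ and $j+1$ affect $\mathcal R$ and its derivatives there. Let $\mathcal R_0$ be the normalized risk of $\gamma_{\bar a}$, and put $E=\gamma_{\bar a}-\gamma$. Then $E$ is comparable to the posterior probability of cluster $j+1$. Integrating over a neighborhood of $1+a_{j+1}$, we have
$$\mathcal R=\mathcal R_0-\int EHp_a\,\mathrm d\zeta,\qquad H=\zeta(2\gamma_{\bar a}-2\gamma_a-E)\asymp1.$$
The function $\mathcal R_0$ converges smoothly. At $a_{j+1}$ its limit equals $S/T$ and has a negative derivative, because the root in (21) is simple.

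The integral therefore tends to zero at the shells of cluster $j+1$. By monotonicity of the posterior, $E(1+a-M/\sqrt n)\to0$ for every fixed $M$ and all $a$ in the convex hull of the cluster. For large $M$, (22) gives
$$(\partial_a^2+\sqrt n\,\partial_a)(Hp_a)\ge\begin{cases}nHp_a,&|\zeta-1-a|\ge M/\sqrt n,\\-CnHp_a,&\text{otherwise}.\end{cases}$$
By (22) again, $E$ is larger by a factor $e^{c\sqrt n}$ where $\sqrt n(\zeta-1-a)\in[-3M,-2M]$ than on the central interval. Both intervals have probability bounded below, so the positive contribution dominates. Thus
$$\mathcal R''+\sqrt n\,\mathcal R'\le C-c\sqrt n<0$$
on the hull. Hence $\mathcal R$ has at most one critical point there, and cluster $j+1$ is one shell. ∎

## V. Discussion and Conclusions

Theorem 1 settles the questions of [1] on the number, locations and probabilities of the shells in every fixed dimension. It also shows that the exponent $4/3$ persists exactly up to $n\asymp R^{2/3}$.

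Two questions remain open. For $R^{2/3}\ll n\ll R$, we have counted the shells of radius at least $sR$ and shown that $K_n(R)\ge(1-o(1))R^2/(2n)$. We have not proved a matching upper bound on the total, because the term $o(n^2)$ in (18), which comes from the region near the origin, is too large in this range. Also, the constants in $R^2/n$ and $R^2/(2n)$ differ by a factor of two. We expect the change to occur at $R\asymp n$, where the gaps are comparable to the noise. Neither theorem covers that range.

## Appendix A: Proof of Proposition 1

Put $\rho_0=R-x_0$, $\mathcal E_0=\mathcal E(\rho_0)$ and $B=B(\rho_0)$. Change $k$ by a factor $1+o(1)$ so that $\mathcal E_0=k^2e^{-k^2+\alpha^2/6}$. By Lemma 2, we may replace $k(\alpha+b)$ by
$$\varphi=k(\alpha+B).$$
In part 1) we may assume $\varphi\ge\pi$. In all cases, $\varphi$ is bounded below, $B$ is bounded, $kB\ge-o(1)$, and $\alpha$ is either bounded or tends to $+\infty$.

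Let $\beta_2=m/\rho_0$, $\beta_1=B-\beta_2$ and $c=f(\rho_0)/w(\rho_0)$. We use an outward coordinate $z=\xi+iy$ and write $\zeta=z/k$ and $X=\xi/k$. Set
$$h_t(z)=\frac{f_t}{cw_t}\big(\rho_0+z+\beta_1(1-t)\big)-1,$$
and write $q_t(z)$ for $q_t(\rho_0+z+\beta_2(1-t))$. Then $h_0=\mu-1$, where $\mu$ is the normalized radial prior, and $q_2(\xi+B)=0$ at its atoms.

By (8), (9) and Lemma 2, both $h$ and $q$ evolve with a holomorphic kernel $(1+o(1))\phi_{s-t}(z-r)$ for $z,r=O(k)$. On the whole window in (17), with $z-r=O(k)$, the first factor is $e^{o(1+|X|)}$. Distant real points contribute negligibly, by Lemma 1. Discarding the shells below $\rho_0/2$ costs $O(e^{-c\rho_0^2})$ on the window. After this, the boundedness of $a_1$ gives $|\hat f(\rho+iy)|\le Ce^{y^2/2}\hat f(\rho)$ for all $y$, which controls the vertical tails in (8).

We compare with the phase
$$\mathcal S(t,z)=i\theta\Big(z+\frac{\alpha t^2}4\Big)-\frac t2(k^2-\alpha z)+\frac{\alpha^2t^3}{12},\qquad\theta(z)=\int_0^z\sqrt{k^2-\alpha r}\,\mathrm dr.$$
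It solves $\mathcal S_t=\frac12\mathcal S_z^2$. On the window, $\mathcal S=ikz-tk^2/2+o(k^2)$ and $\mathcal S_{zz}=o(1)$. The exponent $\mathcal S(t,r)-(z-r)^2/2(s-t)$ has a saddle at $r=z+(s-t)\mathcal S_z(s,z)$, with value $\mathcal S(s,z)$.

To *propagate* from $t$ to $s$ means to move the contour in (8) through this saddle. By Laplace's method, propagation preserves a bound $O(e^{\mathcal S})$. It also preserves an asymptotic form $e^{\mathcal S(t,z)}(\psi(\zeta+it)+o(1))$ that is valid near the saddle. We write $C_X=\exp(C+\iota|X|+o(1)X^4)$.

**Step 1: the first flow.** By (17), $|h_1'|\le C_Xk|e^{\mathcal S(1,z)}|$ on the real window. On the curve $z=\xi-i\theta'(\xi)$ we have $\operatorname{Re}\mathcal S(1,z)=y^2/2$, so the same bound holds there by (6). The maximum principle extends it to the strip in between, on half the window. Indeed, the ends have harmonic measure $O(e^{-c\log^2k})$, and the bound fails there by at most a factor $e^{Ck^2}$.

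Montel's theorem and vertical integration give a holomorphic function $\psi$ on $0<\operatorname{Im}\zeta<1$ such that, inside the strip,
$$h_1=e^{\mathcal S(1,z)}\big(\psi(\zeta+i)+o(1)\big).$$
Up to the boundary of the strip, $|h_1|\le C_X|e^{\mathcal S}|+e^{-k^2/2+o(k^2)}$. By (11), $Q$ is holomorphic for $|y|\le k/3$, and it equals $-2k^2e^{\mathcal S}(\psi+o(1))$ near $y=-k/4$.

**Step 2: the second flow.** Propagating from the line $y=-k/4$ gives
$$q_t=-2k^2e^{\mathcal S(t,z)}\big(\psi(\zeta+it)+o(1)\big) \tag{24}$$
near $y=-k(t-\frac34)$, together with the bound $C_Xk^2|e^{\mathcal S}|$. At $t=2$, interpolate between this line and the real axis, where (17) applies. For $-\frac54k\le y\le0$, we obtain
$$|q_2(z)|\le C_Xk^2|e^{\mathcal S(2,z)}|\exp\Big[-\Big(\frac{\alpha^2}2+\alpha\beta_2\Big)\Big(1-\frac{4|y|}{5k}\Big)\Big]. \tag{25}$$
Thus (24) at $t=2$ continues $\psi$ to $0<\operatorname{Im}\zeta<2$, with $|\psi|\le Ce^{\iota|X|}$. If $\alpha\to\infty$, then $\psi\equiv0$.

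We can recover $q_t$ near the real axis from $q_2$ by the backward formula restricted to $|y|\le\frac54k$, with error $O(e^{-tk^2/2-ck^2})$. To see this, stop the Feynman–Kac path if $|y|$ reaches $k(s-\frac34)$ at a time $s$. On this boundary and at $s=2$, the modulus $|q_s|$ is at most $e^{o(k^2)}$ times the martingale $e^{-sk^2/2}\cosh ky$. Under the law tilted by this martingale, the path has drift $\pm k$. It starts about $k/4$ or more from a boundary that recedes at speed $k$, so it is stopped with probability $O(e^{-ck^2})$.

Backward propagation now gives, on the real axis,
$$q_t=-4k^2\operatorname{Re}\big[e^{\mathcal S}(\psi(X+it)+o(1))\big],\qquad h_t=2\operatorname{Re}\big[e^{\mathcal S}(\psi(X+it)+o(1))\big]. \tag{26}$$
These hold locally uniformly for $t\in[1,2)$ and $t\in(0,1)$, respectively. They may be differentiated, since the same expansions hold within $1/k$ of the axis. For bounded $\alpha$ and $\xi$, the same integrals give the uniform bounds
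$$|q_t|+|q_t'|/k\le Ck^2e^{-tk^2/2},\qquad|h_t|\le Ct^{-1/2}e^{-tk^2/2}+Cke^{-k^2/2}.$$

We record two consequences. Let $\varpi(z)=(1+o(1))e^{Bz}$ be the weight $\rho^{2m}w$, normalized at $\rho_0$. By (11), $2(\varpi v)'=\varpi(Q-v^2)$. The lower half of the backward integral for $Q$ is holomorphic and satisfies (24) on discs of radius $k/10$. Integrate it along a contour raised to height $k/20$. On each real interval of length $k/10$, this gives a constant $A$ with
$$v=-2k\operatorname{Im}\big[e^{\mathcal S(1,\xi)}(\psi(X+i)+o(1))\big]+A/\varpi. \tag{27}$$

Next, suppose that $k\alpha$ and $kB$ are bounded. Apply (16) with $\chi$ decreasing from $1$ to $0$ on $[\rho_0,\rho_0+1]$, and normalize the radial weight by $\varpi$. The second term on the left is $O(k^2e^{-k^2})$. At a common radius, the phases of $e^{\mathcal S}$ in $q_{2-t}$ and $h_t$ differ by $(1-t)\varphi+o(1)$. By (26) and dominated convergence,
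$$\int_{-k}^0\varpi v^2\le4k^3e^{-k^2}\Big(\int_0^1\operatorname{Im}\big[e^{i(1-t)\varphi}\psi(i(2-t))\overline{\psi(it)}\big]\mathrm dt+o(1)\Big). \tag{28}$$

**Step 3: the contact condition.** Fix a real $X_1$. Let $F(z)$ be the backward integral from time $1$ to time $0$, taken only over the half-line descending from $kX_1$. It converges for $y>0$. For $|z-kX_1|\le k/4$, propagation gives
$$|F|\le C_X|e^{i\theta(z)}|(1+1/y),\qquad F=e^{i\theta(z)}\big(\psi(\zeta)+o(1)\big)\ \text{ if }y\asymp k. \tag{29}$$
The term $1/y$ comes from below the curve of Step 1, where the integrand decays exponentially at rate $y$. Moving the starting point along the real axis costs only $O(e^{-k^2/3})$.

At positive times, the two half-line integrals add up to $h_t$. Letting $t\downarrow0$ shows that the boundary values satisfy $F+F^*=\mu-1$ as distributions. Hence $F$ continues meromorphically across the axis, with $F+F^*=-1$. Its poles are the atoms; they are simple, with residue $i/2\pi$ times the mass. Since $U$ has double zeros at the atoms, the function
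$$\Phi(z)=-q_2(z+B)F(z)F^*(z)$$
is holomorphic. On the real axis $\operatorname{Re}F=-\frac12$, so $\Phi(\xi)\ge|q_2(\xi+B)|/4$.

Put $\Upsilon(z)=\theta(z+\alpha+B)-\theta(z)$. Then $\Upsilon'=-(1+o(1))\alpha(\alpha+B)/2k$, and
$$k^2e^{\mathcal S(2,z+B)-i\theta(z)}=\mathcal E_0\,e^{\alpha z+\alpha^2/2+\alpha B}\,e^{i\Upsilon(z)}.$$
If $\alpha\to\infty$, then (25) and (29) give, for $|z|\le k/10$,
$$|\Phi e^{-\alpha z}|\le\mathcal E_0(1+1/|y|)^2\exp\Big[O(\alpha)+\Big(\frac25-\frac12+o(1)\Big)\frac{\alpha^2|y|}k\Big].$$
The logarithm of the left side is subharmonic, so $U(\rho_0)=o(\mathcal E_0)$.

If $\alpha$ is bounded, subharmonicity shows in the same way that $\Phi(k\zeta)/(2\mathcal E_0e^{\alpha z+\alpha^2/2+\alpha B})$ is a normal family. Its limit $\tilde\Phi$ is holomorphic on $|\operatorname{Im}\zeta|<2$, nonnegative on $\mathbb R$, and $O(e^{2\iota|X|})$. Below the axis,
$$\tilde\Phi(\zeta)=-e^{i\varphi_0-i\omega\zeta}\,\psi(\zeta+2i)\,\psi^*(\zeta), \tag{30}$$
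where $e^{i\varphi_0}=\lim e^{i\varphi}$ and $\omega=\lim\alpha(\alpha+B)/2$.

**Step 4: $\psi\not\equiv0$.** Suppose otherwise. In either case of Step 3, $U(\rho_0)=o(\mathcal E_0)$, so $v(\rho_0)^2\sim\mathcal E_0$. Thus $A^2\sim\mathcal E_0$ in (27) on the interval centered at $0$. Comparing with (17) at $\xi=\pm k/20$ shows that $k(\alpha/2+B)$ is bounded. Since $\varphi$ and $kB$ are bounded below, both $k\alpha$ and $kB$ are bounded. The left side of (28) is then at least $ck^3e^{-k^2}$, whereas the right side is $o(k^3e^{-k^2})$. This contradiction shows that $\psi\not\equiv0$, and hence that $\alpha$ is bounded.

**Step 5: the shells form a local lattice.** Choose $X_1$ with $\tilde\Phi(X_1)>0$ and $\psi(X_1+it)\ne0$ for $0<t<2$. On a disc of radius $\varepsilon k$ about $kX_1$, the function $\Theta=-F/F^*$ is holomorphic, has no zeros, and has modulus one on the axis. The lower bound on $|\Phi|$, together with (25) and (29), gives
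$$\big|\log|\Theta e^{-i\theta}|\big|\le C+2\log(1+1/|y|).$$
By the mean value property, $\Theta e^{-i\theta}$ is bounded on a smaller disc. It converges there to a continuation of $\psi$, which has modulus one on the axis.

Since $F=\Theta/(1-\Theta)$, the atoms are the real solutions of $\Theta=1$. Their gaps and their $\mu$-masses are therefore $(2\pi+o(1))/k$. Moreover,
$$q_2(z+B)=\Phi\Theta+\Phi/\Theta-2\Phi. \tag{31}$$

**Step 6: bounded $\varphi$.** In this case $\omega=0$, and we may take $\varphi_0=\lim\varphi$. By (30) and reflection, $\tilde\Phi(\zeta-2i)=e^{2i\varphi_0}\tilde\Phi(\zeta)$, so $\tilde\Phi$ is entire. If $\iota=0$, it is bounded. In part 3), it has period $2i$ and grows more slowly than $e^{\pi|X|}$. In both cases it is a positive constant.

On $\operatorname{Im}\zeta=-1$, (30) reads $\tilde\Phi=-e^{i\varphi_0}|\psi(X+i)|^2$. So $\varphi_0$ is an odd multiple of $\pi$. Also, $\psi$ has no zeros, and $\log|\psi|$ is constant on each of the lines $\operatorname{Im}\zeta=0$ and $\operatorname{Im}\zeta=1$. Hence $\psi=e^{i(c_1\zeta+c_2)}$ with real $c_1,c_2$, and Step 5 applies at every $X_1$.

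If $k\alpha$ and $kB$ are bounded, (28) now gives $\int_0^1\sin(\varphi_0t)\,\mathrm dt=2/\varphi_0\ge0$. In that case $\varphi_0\ge\pi$.

**Step 7: applying the no-crossing principle.** In all three parts we now have $\varphi\ge\pi-o(1)$, so $k(\alpha/2+B)\ge\pi/2-o(1)$. On overlapping intervals, the constants in (27) agree up to $o(k|e^{\mathcal S}|\varpi)$. As $X\to-\infty$, the weight $|e^{\mathcal S}|\varpi$ decays faster than $e^{\iota|X|}$ grows. Hence the term $A/\varpi$ in (27) is negligible.

Take an atom $\xi_0=kX_1+O(1)$. With a continuous choice of argument, define the phase
$$\vartheta(t,\xi)=\theta(\xi+\alpha t^2/4)-\theta(\xi_0)+\arg\psi(X_1+it)-\arg\psi(X_1).$$
We claim that, uniformly for $0<t\le1$, the function $h_t$ has a unique maximum on $\{|\vartheta|\le1\}$, that it is nondegenerate, and that $\vartheta=o(1)$ there. It suffices to check this along sequences of times.

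- If $tk^2\to0$, the Gaussian centered at $\xi_0$ dominates.
- If $tk^2$ has a positive limit, Step 5 shows that $1+h_t$, on the scale $1/k$, converges smoothly to a periodized Gaussian.
- If $tk^2\to\infty$ and $t\le\varepsilon/10$, propagating $F=\Theta/(1-\Theta)$ forward gives (26).
- If $t\ge\varepsilon/10$, propagate backward from $h_1$. By (27) and the maximum principle, the expansion of $h_1'$, with its mirror term, is uniform up to the real axis. So (26) holds up to $t=1$, apart from an additive constant.

Similarly, $q_t<0$ for $|\vartheta|\le1$ and $1\le t\le2$. Away from $t=2$ this is (26). Near $t=2$, propagate the three terms of (31) separately; the third contributes a negative amount.

We have thus obtained a curve as in Lemma 4, with $\vartheta=o(1)$ along it. Returning to the radius, we find
$$k\big(\Gamma(0)-\Gamma(2)\big)=\varphi+\arg\psi(X_1+2i)-\arg\psi(X_1)+o(1).$$
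By Lemma 4 and Step 5, the left side is at most $2\pi+o(1)$. So $\varphi$ is bounded, and Step 6 applies. The two arguments then cancel, and the odd multiple $\varphi_0$ must equal $\pi$. This proves parts 1) and 2). Part 3) follows from Steps 5–7, since $cw_0\sim f$ on the window. ∎

## Appendix B: Proof of Lemma 6

Take a local limit at a sequence of points with $\ell\le\ell_0$, and measure the depth $x$ from these points. The limit has $\mathcal E\not\equiv0$ and $\ell\ge-C$ for $x\ge0$. It suffices to prove that
$$\liminf_{x\to\infty}\ell(x)/x=0. \tag{32}$$
Indeed, a minimizer of $\ell(x)-x$ over a suitably long interval then has the required properties, and compactness makes $D$ uniform.

**Step 1: $\ell(x)\le x^{5/4}$ for arbitrarily large $x$.** Suppose not, and put $\xi=-x$. The normalized limit of $w$ is the square of an affine function, and it is constant unless $\beta=0$. Put $w_0=w-w''/2$. For a suitable $c>0$, both $U$ and
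$$h=f-cw=\mathsf P(\mu-cw_0)$$
are $O(e^{-|\xi|^{5/4}/2})$ as $\xi\to-\infty$. For large $\alpha$, define
$$N_\alpha=\int e^{-\alpha\xi}h^2,\qquad I_\alpha=\int e^{-\alpha\xi}|U|.$$
Write $A\lesssim A'$ if $A\le e^{C\alpha}A'+e^{o(\alpha^2)}$. Only the range $-\alpha^5\le\xi\le-\alpha^{0.9}$ matters for this relation.

The functions $h$ and $U$ are entire and polynomially bounded near the negative axis. Apply the two-constants theorem and Cauchy's estimate on discs of radius $\alpha^{-7}$. Up to negligible errors, each derivative at $\xi$ is at most a power of $\alpha$ times the supremum over $[\xi-1,\xi+1]$. So the relation $\lesssim$ is unaffected by taking derivatives, inserting polynomial factors, or replacing integrals by suprema.

Completing the square in the Gaussian kernel gives
$$\phi_1*(e^{-\alpha\cdot}H)(\xi)=e^{-\alpha\xi+\alpha^2/2}(\phi_1*H)(\xi-\alpha). \tag{33}$$
Since $U\mu=0$, and $U\ge0$ for $\xi\le0$,
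$$I_\alpha\lesssim\Big|\int e^{-\alpha\xi}U\,\mathrm d(\mu-cw_0)\Big|\lesssim e^{\alpha^2/2}\int e^{-\alpha\xi}\big|Q(\xi)\,h(\xi-\alpha-2\beta)\big|\,\mathrm d\xi\lesssim N_\alpha.$$
The last step is the Cauchy–Schwarz inequality, in which the shift by $\alpha$ cancels the factor $e^{\alpha^2/2}$.

For the converse, let $\eta=\sqrt{f/cw}$. Integrating $4(e^{2\beta\xi}w\eta')'=e^{2\beta\xi}w\eta Q$ twice from $-\infty$ gives $N_\alpha\lesssim\int e^{-\alpha\xi}f^2Q^2$. Moreover,
$$f^2Q=\mathcal Lh+O(h^2+h'^2+h''^2),$$
where $\mathcal L$ is a differential operator with polynomial coefficients. In the relevant range, $|Q|\le e^{-c\alpha^{9/8}}$, which bounds the contribution of the quadratic remainder.

In $\int e^{-\alpha\xi}Q\,\mathcal Lh$, integrate by parts, substitute $h=\mathsf P(\mu-cw_0)$, and use (33). The result is an integral against $\mu-cw_0$ of $e^{-\alpha\xi+\alpha^2/2}$ times derivatives of $U$ at $\xi-\alpha-2\beta$, with polynomial coefficients. It is therefore $\lesssim e^{-\alpha^2/2}I_\alpha$. Altogether,
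$$N_\alpha\lesssim\big(e^{-\alpha^2/2}+e^{-c\alpha^{9/8}}\big)N_\alpha,$$
so $N_\alpha\le e^{o(\alpha^2)}$.

Hence $h$ decays faster than every Gaussian on the negative axis. By (6), $h$ is entire with $|h(z)|\le Ce^{C|z|^2}$. The indicator of a nonzero function of this growth is finite on every ray [16, Ch. I], so $h=0$. Then $\mathcal E\equiv0$, a contradiction.

**Step 2: proof of (32).** Let $\alpha_0$ be the lower limit in (32).

Suppose that $\alpha_0=\infty$. Choose a large $x_1$ with $\ell(x_1)\le x_1^{5/4}$, put $\alpha=2x_1^{1/4}$, and let $x_0$ minimize $\ell(x)-\alpha x$ on $[0,\infty)$. Then $x_0\ge x_1/3$ and $x_0\le k^2=\ell(x_0)\le\alpha x_0$. It follows that $\alpha=O(k^{1/2})$ and $k=O(x_0^{5/8})$.

Suppose that $0<\alpha_0<\infty$. Choose $x_1\to\infty$ with $\ell(x_1)\sim\alpha_0x_1$. Let $x_0$ minimize
$$\ell(x)-\alpha_0x+\varepsilon(x-x_1)^2/x_1$$
on $[x_1/2,2x_1]$, where $\varepsilon\to0$ slowly. Then $x_0\sim x_1$ and $k^2\sim\alpha_0x_1$, and the touching parabola has slope $\alpha\to\alpha_0$ and curvature $o(k^{-2})$.

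In both cases (17) holds, with room to spare, for $\iota=0$ and $k\alpha\to\infty$. By a diagonal choice, it also holds along the original sequence, with admissible pairs. This contradicts part 1) of Proposition 1. ∎
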